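\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Met}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
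\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Or}{\operatorname{O}}

\title{Which spacetimes are universal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Universal metrics, introduced by A.~Coley, G.~Gibbons, S.~Hervik, and C.~Pope in 2008, solve the vacuum equations of every polynomial theory of gravity, up to a cosmological term. In dimension four they are known to be algebraically special and Kundt. Examples of Weyl type II exist in every composite dimension. Whether they exist in prime dimensions greater than five was left open by S.~Hervik, T.~M\'alek, V.~Pravda, and A.~Pravdov\'a in 2015.

We show that they do not, by determining the scalar invariants of all universal metrics. In any non-neutral signature these invariants vanish or agree, up to scale, with those of a compact isotropy irreducible space. In Lorentzian signature they are the invariants of a product of space forms of equal dimension and curvature. It follows that universal spacetimes of any dimension are algebraically special, and Kundt on an open dense set. We also classify the four-dimensional universal spacetimes of type II, the last open Petrov type.
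\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A higher-order theory of gravity is given by a Lagrangian $L$ which is a polynomial in the curvature tensor and its covariant derivatives. A solution of the Einstein equation usually has to be corrected when higher-order terms are added to the action. Some solutions need no correction, the best known being the Ricci-flat pp-waves, see \cite{HS}. A.~Coley, G.~Gibbons, S.~Hervik, and C.~Pope \cite{CGHP} called a metric \textit{universal} if it has the following property:
\begin{center}
\parbox{0.85\textwidth}{\textit{Every conserved symmetric $2$-tensor built polynomially from the metric, the curvature, and its covariant derivatives is a multiple of the metric.}}
\end{center}

For compact Riemannian manifolds the corresponding problem had been solved by D.~Bleecker \cite{Ble}: the metrics that are critical for all curvature functionals at fixed volume are the homogeneous ones with irreducible isotropy. The Lorentzian problem is harder, because scalar invariants do not determine a Lorentzian metric, and universal spacetimes come in families depending on arbitrary functions.

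So far the problem has been studied one Weyl type at a time. S.~Hervik, V.~Pravda, and A.~Pravdov\'a \cite{HPP14} proved that the scalar invariants of a universal spacetime are constant, and that a spacetime of type N is universal if and only if it is Einstein and Kundt. Together with T.~M\'alek \cite{HMPP}, they constructed examples of type II in every composite dimension. They found no examples in prime dimensions and proved that there are none in dimension five. In \cite{HPP17} it was shown that four-dimensional universal spacetimes are algebraically special and Kundt, and necessary and sufficient conditions were found for every Petrov type except II. These papers leave three questions.
\begin{enumerate}[label=(Q\arabic*)]
\item Are there universal spacetimes of type II or D in prime dimensions?
\item Are universal spacetimes of arbitrary dimension algebraically special and Kundt?
\item Which four-dimensional spacetimes of type II are universal?
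\end{enumerate}

In the present paper we answer all three. We work with the algebra of all tensor fields built from the curvature, modulo the ideal of those which no scalar invariant can detect. The quotient $\A$ turns out to be the algebra of invariant tensors on a complex homogeneous space, even when the spacetime itself has no Killing vectors. We use the following dictionary.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|}
\hline
Universal metric & Its homogeneous model\\
\hline\hline
Natural tensors modulo negligible ones & All $H$-invariant tensors\\
\hline
Covariant derivative & Nomizu operator\\
\hline
Field redefinitions $g\mapsto g+tS$ & All invariant metrics\\
\hline
Divergences of natural vector fields & The character $\tr\ad$\\
\hline
\end{tabular}
\end{center}

The word ``all'' in the right column is what makes the argument work. By invariant theory, every invariant deformation of the model is given by a universal formula in the curvature, and such deformations preserve universality. Hence all invariant metrics on the model are universal, and this condition is strong enough to be solved.

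Several ingredients are borrowed. Field redefinitions are a standard device in effective field theory. The semisimplicity argument for $\A$ is that of U.~Jannsen \cite{Jan}. The model is built from the Killing generators of K.~Nomizu \cite{Nom}; for Riemannian metrics with constant invariants its existence is a theorem of F.~Pr\"ufer, F.~Tricerri, and L.~Vanhecke \cite{PTV}. The use of real invariant theory to align curvature tensors is due to S.~Hervik \cite{Her}, see also \cite{HH} for the comparison of real forms.

\subsection{Main results}
The paper contains three theorems:
\begin{itemize}
\item the classification of scalar invariants of universal metrics, Theorem \ref{thA};
\item the structure of universal spacetimes in any dimension, Theorem \ref{thB};
\item the classification of type II in dimension four, Theorem \ref{thC}.
\end{itemize}
Manifolds are smooth, connected, and of dimension $n\geq3$. We do not assume analyticity, completeness, or compactness. For the necessary conditions we use the defining property only for Euler--Lagrange tensors, see Definition \ref{def_univ}.

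\subsubsection{Scalar invariants}
A Riemannian homogeneous space is \textit{isotropy irreducible} if its isotropy group, which may be disconnected, acts irreducibly on the tangent space, see \cite{WZ91}. Every constant multiple of such a metric is universal.

\begin{theorem}\label{thA}
Let $(M,g)$ be universal of signature $(p,q)$, $p\neq q$. Then either all scalar curvature invariants of $g$ vanish, or they coincide with those of $(N,c\gamma)$, where $(N,\gamma)$ is a compact isotropy irreducible Riemannian homogeneous space and $c\in\RR\setminus\{0\}$.
\end{theorem}

\subsubsection{Lorentzian signature}
For $k\geq2$, $m\geq1$, and $\kappa\in\RR$, let $B_{k,m}(\kappa)$ be the product of one Lorentzian and $m-1$ Riemannian space forms, all of dimension $k$ and sectional curvature $\kappa$. We require $\kappa\neq0$ when $m\geq2$. Boost order and Weyl types are recalled in Section \ref{sec_boost}.

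\begin{theorem}\label{thB}
Let $(M,g)$ be a universal Lorentzian manifold. There is a space $B=B_{k,m}(\kappa)$ with $km=n$ such that the following holds.
\begin{enumerate}[label=\arabic*)]
\item The scalar invariants of $M$ and $B$ coincide.
\item At every point of $M$ there is a null frame in which $R-R_0$ and all $\nabla^jR$, $j\geq1$, have negative boost order. Here $R_0$ is a tensor of boost weight zero isometric to the curvature tensor of $B$.
\item Near every point of an open dense subset of $M$, the metric is Kundt. If $k=2$, the Kundt null line field can be taken parallel.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_prime}
Every universal spacetime is of Weyl type II or more special. Universal spacetimes of type II or D exist in dimension $n$ if and only if $n$ is composite. In prime dimensions all universal spacetimes are of type III, N, or O.
\end{corollary}

\subsubsection{Dimension four}

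\begin{theorem}\label{thC}
A four-dimensional spacetime of type II or D is universal if and only if there is a constant $\kappa\neq0$ such that, near every point of an open dense subset,
\begin{equation}\label{f_4d}
g=2\,du\,dv+\big(\kappa v^2+f(u,x)\big)du^2+\gamma,\qquad \Delta_\gamma f=0,
\end{equation}
where $\gamma=\gamma_{ij}(x)dx^idx^j$ is a Riemannian metric of constant curvature $\kappa$ on a surface.
\end{theorem}

Metrics of the form \eqref{f_4d} have been studied as examples in \cite{CGHP,HMPP,HPP17}. The new statement is that there are no others. For $n\geq5$ we do not determine which terms of negative boost order may be added to $B$, so Theorem \ref{thB} is a necessary condition only.

\subsection{Outline of the paper}
In Section \ref{sec_prelim} we fix the notation and state the facts from invariant theory that we need. In Section \ref{sec_def} we show that field redefinitions preserve universality. In Section \ref{sec_alg} we introduce the algebra $\A$ and construct the homogeneous model. Theorems \ref{thA}, \ref{thB}, and \ref{thC} are proved in Sections \ref{sec_model}, \ref{sec_lor}, and \ref{sec_four} respectively.

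\section{Preliminaries and notation}\label{sec_prelim}

We identify vectors and covectors using the metric, write $\langle-,-\rangle$ for the full contraction of two tensors, and set $R(x,y)=\nabla^2_{x,y}-\nabla^2_{y,x}$. The adjoint of an endomorphism $A$ with respect to the metric is $A^*$. Complex metrics are always bilinear.

\subsection{Natural tensors}
A \textit{natural tensor} is a real linear combination of expressions obtained from $g$ and $\nabla^jR$, $j\geq0$, by tensor products, permutations of indices, and contractions. It is a formula, and can be evaluated on any pseudo-Riemannian or holomorphic metric. A natural tensor of rank zero is called a \textit{scalar invariant}. When we say that all scalar invariants vanish, we mean those without constant term.

For a scalar invariant $L$ and a variation $h$ of the metric, integration by parts gives a pointwise identity
\begin{equation}\label{f_var}
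\delta_hL+\tfrac12L\tr h=\langle E(L),h\rangle+\dv\theta_L(h).
\end{equation}
Here $\theta_L$ is a linear differential operator with natural coefficients, and the \textit{Euler--Lagrange tensor} $E(L)$ is natural, symmetric, and divergence-free. For instance, $E(1)=\frac12g$ and $E(\Scal)=\frac12\Scal\, g-\Ric$.

\begin{definition}\label{def_univ}
A metric $g$ is \textit{universal} if the trace-free part of $E(L)$ vanishes on $g$ for every scalar invariant $L$.
\end{definition}

Then $E(L)$ is a constant multiple of $g$, since it is divergence-free. In particular, $\Ric=\Lambda g$. The condition quoted in the introduction implies Definition \ref{def_univ}. Whenever we claim that a metric is universal in Corollary \ref{cor_prime} or Theorem \ref{thC}, we show that all natural symmetric $2$-tensors are multiples of it. So our results hold for both definitions.

\begin{example}\label{ex_B}
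On $B_{k,m}(\kappa)$ one has $\nabla R=0$, and $R$ is fixed by the group $\Or(k,\CC)\wr S_m$. This group acts irreducibly on the complexified tangent space. Hence every natural symmetric $2$-tensor is a multiple of the metric.
\end{example}

\subsection{Boost order}\label{sec_boost}
Let $\ell,\bar\ell,m_1,\ldots,m_{n-2}$ be a null frame in a Lorentzian vector space: $\ell$ and $\bar\ell$ are null, $\langle\ell,\bar\ell\rangle=1$, and the $m_i$ form an orthonormal basis of the orthogonal complement. Give $\ell$, $m_i$, $\bar\ell$ the weights $-1$, $0$, $1$. This grades the tensor algebra by \textit{boost weight}, and we write $T_b$ for the part of $T$ of weight $b$. The \textit{boost order} of $T$ is the largest $b$ with $T_b\neq0$, and is $-\infty$ for $T=0$. It depends only on the line $\RR\ell$.

A nonzero tensor has negative boost order for at most one null line. Indeed, two distinct null lines can be taken as $\RR\ell$ and $\RR\bar\ell$, and interchanging them reverses the grading.

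The Weyl tensor is \textit{of type II or more special} if it has boost order $\leq0$ for some null line. It is \textit{of type III, N, or O} if this order can be made negative, and \textit{of type II or D} otherwise. A metric is \textit{Kundt} if it has a nowhere vanishing null vector field $\ell$ with $\nabla_X\ell\in\RR\ell$ for all $X\perp\ell$. This says that $\ell$ is geodesic, with no expansion, shear, or twist.

\subsection{Invariant theory}
Let $V$ be a complex vector space with a metric. By a \textit{tensor space} we mean a finite direct sum of tensor powers of $V$. By the first fundamental theorem, every $\Or(V)$-equivariant polynomial map between tensor spaces is built from the metric by tensor products, permutations, and contractions. Each orbit closure contains a unique closed orbit, and invariant polynomials separate closed orbits.

\begin{lemma}\label{lem_large}
Let $H\subset\Or(V)$ be a reductive subgroup. There is $r_0$ with the following property. Let $\mathbf t$ be a finite tuple of $H$-invariant tensors whose span contains all $H$-invariant tensors of rank $\leq r_0$. Then the orbit of $\mathbf t$ is closed, the stabilizer of $\mathbf t$ is $H$, and every $H$-invariant tensor equals $Z(\mathbf t)$ for an equivariant polynomial map $Z$.
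\end{lemma}

We call such tuples \textit{large}.

\begin{proof}
The variety $\Or(V)/H$ is affine. Its coordinate ring is spanned by the functions $u\mapsto\langle\alpha,ut\rangle$, where $\alpha$ is any tensor and $t$ is $H$-invariant. Finitely many of them generate the ring, so $uH\mapsto u\mathbf t$ is a closed embedding for large $r_0$. For an $H$-invariant $t$, extend the regular map $u\mathbf t\mapsto ut$ to the whole tensor space and average over $\Or(V)$.
\end{proof}

Now let $V$ be the complexification of a Lorentzian space $V_\RR$ with an orthonormal basis $e_0,\ldots,e_{n-1}$, where $e_0$ is timelike. The real span $V_c$ of $ie_0,e_1,\ldots,e_{n-1}$ is Euclidean. We use the following special case of results from \cite{Bir,KeNe,RS}.

\begin{proposition}\label{prop_GIT}
Let $w$ be a real point of a tensor space.
\begin{enumerate}[label=\arabic*)]
\item If $\Or(V)w$ is not closed, then there is a null frame in which $w$ has boost order $\leq0$ and $\Or(V)w_0$ is closed.
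\item If $\Or(V)w$ is closed, then, after moving $w$ by an element of $\Or(V_\RR)$, its stabilizer $H\subset \Or(V)$ is the complexification of the compact group $H\cap\Or(V_c)$.
\end{enumerate}
\end{proposition}

The first item is the real Hilbert--Mumford criterion, since the nontrivial real cocharacters of the Lorentz group are boosts. The second holds at a vector of minimal Euclidean norm in the real orbit.

\section{Deformations of a universal metric}\label{sec_def}

From now on $(M,g)$ is universal of signature $(p,q)$, $p\neq q$. The next lemma is known, see \cite{HPP14}. We include a short proof valid in any signature.

\begin{lemma}\label{lem_CSI}
All scalar invariants of $g$ are constant.
\end{lemma}
\begin{proof}
Let $I$ be a scalar invariant and $L=I\cdot(\Scal-n\Lambda)$. The second factor vanishes on $g$, so
\[
E(L)=\nabla^2I-(\Box I)g-I\Ric .
\]
Hence $\nabla^2I$ is pointwise proportional to $g$. Applying this to $I^2$ as well, we see that $dI\otimes dI$ is proportional to $g$. It has rank at most one, so $dI=0$.
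\end{proof}

\begin{proposition}\label{prop_redef}
Let $S_1,\ldots,S_r$ be natural symmetric $2$-tensors, and set $g_t=g+\sum t_iS_i(g)$. For every scalar invariant $L$, the trace-free part of $E(L)$ vanishes on $g_t$ as a formal power series in $t_1,\ldots,t_r$.
\end{proposition}
\begin{proof}
For an arbitrary metric $\gamma$ set $\Phi_t(\gamma)=\gamma+\sum t_iS_i(\gamma)$. Expanding in $t$, we can write
\[
L(\Phi_t\gamma)\vol(\Phi_t\gamma)=L_t(\gamma)\vol(\gamma),\qquad \vol(\Phi_t\gamma)=J_t(\gamma)\vol(\gamma),
\]
where $L_t$ and $J_t=1+O(t)$ are power series whose coefficients are scalar invariants. On the metric $g$ we have $E(L_t)=a(t)g$ and $E(J_t)=b(t)g$ with $a,b\in\RR[[t]]$ and $b(0)=\frac12$. Put $c=a/b$. Then $g$ is a critical point of $\int(L_t-cJ_t)\vol$, which is the composition of $\int(L-c)\vol$ with $\Phi_t$. By the chain rule,
\[
\int\Big\langle E(L-c)(g_t),\ h+\sum t_i\,\delta_hS_i\Big\rangle_{g_t}\vol(g_t)=0
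\]
for every compactly supported $h$. If $E(L-c)(g_t)$ were nonzero, its term of lowest degree in $t$ would be orthogonal to all such $h$, which is impossible. Thus $E(L)(g_t)=\frac12c(t)g_t$.
\end{proof}

\section{The reduced algebra of natural tensors}\label{sec_alg}

Let $\T^r$ be the real vector space of tensor fields on $M$ given by natural tensors of rank $r$. By Lemma \ref{lem_CSI}, the contraction $\langle-,-\rangle$ is a real-valued bilinear form on $\T^r$.

\begin{definition}
A field $T\in\T^r$ is \textit{negligible} if $\langle T,S\rangle=0$ for all $S\in\T^r$. We denote the space of negligible fields by $\N^r$ and set $\A^r=\T^r/\N^r$. The class of $T$ is written $[T]$, and $\equiv$ stands for equality of classes.
\end{definition}

The space $\N=\bigoplus\N^r$ is stable under permutations, contractions, and tensor products with natural tensors. So these operations descend to $\A=\bigoplus\A^r$. A natural tensor that vanishes at one point is negligible, hence $\dim\A^r\leq n^r$.

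\subsection{The isotropy group}

\begin{proposition}\label{prop_tannaka}
There are an $n$-dimensional complex space $V$ with a metric, a reductive subgroup $H\subset\Or(V)$, and isomorphisms $\A^r\otimes\CC\simeq(V^{\otimes r})^H$ compatible with the metric, tensor products, permutations, and contractions.
\end{proposition}
\begin{proof}
Consider the category with objects $0,1,2,\ldots$ and $\operatorname{Hom}(r,s)=\A^{r+s}\otimes\CC$, and adjoin direct sums and summands. It is a rigid symmetric tensor category, and the endomorphism ring of the unit is $\CC$.

An endomorphism of a direct sum of the original objects is the class of a field $T$ of endomorphisms of a tensor bundle. If the class is nilpotent, then $\tr T^j=0$ for all large $j$. So $T$ is pointwise nilpotent and $\tr T=0$. The Jacobson radical of the endomorphism algebra therefore lies in the kernel of the trace form, and this kernel is zero by the definition of $\A$. By \cite[Lemma 2]{Jan} the category is abelian and semisimple.

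Every object is killed by some exterior power, because this is true for tensor bundles. By Deligne's theorem \cite[7.1 and 6.20]{Del}, a finitely generated rigid abelian symmetric tensor category over $\CC$ with this property and with simple unit is the category of representations of a linear algebraic group $H$. The group is reductive because the category is semisimple. The generating object $1$ gives a faithful orthogonal representation $V$ of dimension $n$.
\end{proof}

We keep the letters $g$ and $R$ for the classes of the metric and the curvature.

\subsection{The covariant derivative}
It is not formal that $\nabla$ preserves $\N$. The proof uses universality, and it is the only place where we need $p\neq q$.

\begin{proposition}\label{prop_nabla}
If $T$ is negligible, then so is $\nabla T$.
\end{proposition}
\begin{proof}
We start with vector fields. View $\nabla X$ as the endomorphism $y\mapsto\nabla_yX$. For $X\in\N^1$ and $S\in\T^2$ we have $\nabla(SX)\equiv S\circ\nabla X$. Hence the classes $[\nabla X]$, $X\in\N^1$, form a left ideal in the semisimple algebra $\A^2$. Suppose this ideal is nonzero. Then it contains a nonzero idempotent $e=[\nabla X]$. Let $r=\tr e>0$ be its rank on $V$.

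Since $X$ is negligible, $\langle X,X\rangle=0$ identically. Differentiating twice gives $e^*e=0$. Now let $h=X\otimes X$. By Proposition \ref{prop_redef} the metric $g+th$ is formally Einstein, so $\delta_h\Ric=\Lambda h+\lambda g\equiv\lambda g$ for some $\lambda\in\RR$. On the other hand, $\tr h=0$, so
\[
2\,\delta_h\Ric_{ab}=\nabla^c\nabla_ah_{bc}+\nabla^c\nabla_bh_{ac}-\Box h_{ab}.
\]
All terms containing an undifferentiated $X$ are negligible. Therefore $[\nabla^c\nabla_ah_{bc}]=(e^2+re)_{ba}$ and $[\Box h]=2ee^*$, which gives
\[
\tfrac12(1+r)(e+e^*)-ee^*=\lambda .
\]
Multiplying by $e$ on the right we get $\lambda=\frac12(1+r)$. Taking the trace we get $r(1+r)=n\lambda$. Thus $n=2r$.

Consider the real skew-adjoint operator $J=\nabla X-(\nabla X)^*$ at a point of $M$. A word containing both $e$ and $e^*$ has zero trace, because $e^*e=0$. So $\tr J^j=r+(-1)^jr$ for all $j\geq1$, and the eigenvalue $1$ of $J$ has multiplicity $r=n/2$. Its generalized eigenspace is totally null. This forces $p=q$, a contradiction.

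We have shown in particular that $\dv X=0$ for all $X\in\N^1$. Let $T\in\N^r$ and $S\in\T^{r+1}$. The field $X^a=S^{ab_1\ldots b_r}T_{b_1\ldots b_r}$ is negligible, so
\[
\langle\nabla T,S\rangle=\dv X-\langle T,\dv S\rangle=0.\qedhere
\]
\end{proof}

Thus $\nabla$ acts on $H$-invariant tensors. For such a tensor $t$ and $x\in V$, let $\nabla_xt$ be the contraction of $\nabla t$ with $x$ in the derivative slot. Fix an $H$-stable complement $\mathfrak q$ to $\h=\operatorname{Lie}H$ in $\so(V)$.

\begin{lemma}\label{lem_Gamma}
There is an $H$-equivariant linear map $\Gamma:V\to\mathfrak q$ such that $\nabla_xt=\Gamma_x\cdot t$ for all $H$-invariant tensors $t$.
\end{lemma}
\begin{proof}
Let $\mathbf t$ be a large tuple. By the first fundamental theorem and the Leibniz rule,
\begin{equation}\label{f_chain}
\nabla_x\big(Z(\mathbf t)\big)=dZ_{\mathbf t}(\nabla_x\mathbf t)
\end{equation}
for every equivariant polynomial map $Z$. Every finite-dimensional $\Or(V)$-module embeds in a tensor space, so the ideal of the closed orbit of $\mathbf t$ is spanned by components of equivariant maps $Z$ with $Z(\mathbf t)=0$. By \eqref{f_chain}, $\nabla_x\mathbf t$ is tangent to the orbit. Hence $\nabla_x\mathbf t=\Gamma_x\cdot\mathbf t$ for a unique $\Gamma_x\in\mathfrak q$, and uniqueness gives linearity and equivariance. The formula for arbitrary $t$ follows from \eqref{f_chain} and Lemma \ref{lem_large}.
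\end{proof}

\subsection{The homogeneous model}
Following \cite{Nom}, let $\g$ be the space of pairs $(x,A)\in V\oplus\so(V)$ such that $\nabla_xt=A\cdot t$ for all $H$-invariant $t$. Set
\begin{equation}\label{f_bracket}
[(x,A),(y,B)]=\big(Ay-Bx,\ [A,B]-R(x,y)\big).
\end{equation}

\begin{lemma}
Formula \eqref{f_bracket} turns $\g$ into a Lie algebra, on which $H$ acts by automorphisms.
\end{lemma}
\begin{proof}
Applying the condition on $(x,A)$ to $\nabla t$ gives $\nabla^2_{x,y}t=AB\cdot t-\nabla_{Ay}t$. By the Ricci identity,
\[
R(x,y)\cdot t=[A,B]\cdot t-\nabla_{Ay-Bx}t,
\]
so the bracket lies in $\g$. For three elements $(x,A),(y,B),(z,C)$, the two components of the Jacobi sum are the cyclic sums of $-R(x,y)z$ and of $(C\cdot R)(x,y)=(\nabla_zR)(x,y)$. They vanish by the two Bianchi identities. The last claim is clear.
\end{proof}

By Lemma \ref{lem_Gamma}, $\g=\h\oplus\m$, where $\m=\{(x,\Gamma_x)\}\simeq V$ is $H$-stable. Let $Y$ be the germ of a complex homogeneous space associated with the pair $(\g,\h)$. Let $\Met$ be the set of $H$-invariant metrics on $V$. It is Zariski open in the vector space $(S^2V^*)^H$.

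Each $\gamma\in\Met$ defines an invariant holomorphic metric on $Y$, whose geometry is given by the usual formulas, see \cite[Chapter X]{KoNo}. Namely, there is a unique linear map $\Gamma^\gamma:V\to\so(V,\gamma)$ with $\Gamma^\gamma_xy-\Gamma^\gamma_yx=[x,y]_\m$. An invariant tensor field $t$ has derivative $\nabla_xt=\Gamma^\gamma_x\cdot t$, and
\begin{equation}\label{f_curv}
R^\gamma(x,y)=[\Gamma^\gamma_x,\Gamma^\gamma_y]-\Gamma^\gamma_{[x,y]_\m}-[x,y]_\h .
\end{equation}
For $\gamma=g$, comparison with \eqref{f_bracket} gives $\Gamma^g=\Gamma$ and $R^g=R$. Therefore \textit{the value of a natural tensor at the base point of $(Y,g)$ is its class in $\A$}. In particular, $(Y,g)$ and $(M,g)$ have the same scalar invariants.

\section{Invariant metrics on the model}\label{sec_model}

\begin{proposition}\label{prop_all}
For every $\gamma\in\Met$ the metric $(Y,\gamma)$ is universal. In particular, it is Einstein.
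\end{proposition}
\begin{proof}
By Proposition \ref{prop_tannaka} we can choose natural symmetric tensors $S_i$ whose classes form a basis of $(S^2V^*)^H$. Expand the trace-free part of $E(L)$ on $g+\sum t_iS_i(g)$ in powers of $t$. The coefficients are natural tensors, and they vanish on $M$ by Proposition \ref{prop_redef}. So they vanish on $(Y,g)$. On $Y$, the metric $g+\sum t_iS_i(g)$ is the invariant metric $g+\sum t_i[S_i]$. Hence the trace-free part of $E(L)$ is a rational function on $\Met$ with zero Taylor series at $g$. It vanishes identically.
\end{proof}

\subsection{Unimodularity}

\begin{proposition}\label{prop_unimod}
The character $\tau=\tr\ad$ of $\g$ is zero.
\end{proposition}
\begin{proof}
The character $\tau$ is $H$-invariant. It vanishes on $\h$, since $\h$ is reductive and acts on $V$ by skew-adjoint operators. So we may view $\tau$ as an invariant covector on $V$. Suppose $\tau\neq0$. Then $V^H\neq0$. Let $\g_0\subset\g$ and $V_0\subset V$ be the kernels of $\tau$, and let $Y_0$ be the germ associated with $(\g_0,\h)$.

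An invariant metric can be chosen arbitrarily on $V^H$, so a generic $\gamma\in\Met$ is nondegenerate on $V_0$. We claim that such a metric has the scalar invariants of a space of constant curvature.

Let $\xi\in\m^H$ span the $\gamma$-orthogonal complement of $V_0$. Then $[\xi,\h]=0$, and $-\ad\xi$ induces an $H$-equivariant operator $D$ on $V_0=\g_0/\h$ with $\tr D\neq0$. Consider all invariant metrics for which $\xi\perp V_0$. They are given by a number $s=\langle\xi,\xi\rangle\neq0$ and an $H$-invariant metric $\gamma_0$ on $V_0$. Flowing $Y_0$ along the invariant vector field $\xi$, we write such a metric as
\[
s\,dr^2+\gamma_r,\qquad \gamma_r=\gamma_0(e^{rD}\cdot,e^{rD}\cdot).
\]
Put $\Sigma=\frac12(D+D^*)$, the adjoint being taken with respect to $\gamma_0$. Then $\frac12\gamma_r^{-1}\partial_r\gamma_r=e^{-rD}\Sigma e^{rD}$. By the Gauss and Riccati equations, the diagonal blocks of the Ricci operator on $\CC\xi$ and on $V_0$ are
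\[
-s^{-1}\tr\Sigma^2\qquad\text{and}\qquad \Ric(Y_0,\gamma_0)-s^{-1}\Big(\tfrac12[D^*,D]+(\tr D)\Sigma\Big).
\]
The metric is Einstein for every $s$ by Proposition \ref{prop_all}. Comparing the coefficients of $s^{-1}$, we obtain
\begin{equation}\label{f_Sigma}
\tfrac12[D^*,D]+(\tr D)\Sigma=(\tr\Sigma^2)\cdot1 .
\end{equation}

The trace of \eqref{f_Sigma} reads $(\tr D)^2=(n-1)\tr\Sigma^2$. So $\tr DD^*$ does not depend on $\gamma_0$. Varying $\gamma_0$, we get $\tr([D,D^*]S)=0$ for every self-adjoint $H$-equivariant $S$. The trace form is nondegenerate on such operators because $H$ is reductive, and $[D,D^*]$ is one of them. Hence $[D,D^*]=0$, and \eqref{f_Sigma} gives $\Sigma=\nu\cdot1$ with $\nu\neq0$.

Our metric is therefore the warped product $s\,dr^2+e^{2\nu r}\gamma_0$. This formula makes sense for all $r\in\CC$. The scalar invariants over the base point of $Y_0$ are entire functions of $r$, and they are constant by homogeneity. As $\operatorname{Re}(\nu r)\to+\infty$, the metric $e^{2\nu r}\gamma_0$ converges in normal coordinates to a flat one, with all derivatives. So the invariants are those of a warped product with flat fibre, which has constant curvature $-\nu^2/s$. This proves the claim.

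Natural vector fields vanish on a space of constant curvature. Hence for any natural vector fields $X,X'$ the invariant $\langle X,X'\rangle$ vanishes for generic $\gamma\in\Met$, and by continuity for $\gamma=g$. This means $\A^1=0$, which contradicts $V^H\neq0$.
\end{proof}

\begin{corollary}\label{cor_const}
Scalar invariants are constant along every smooth path $\gamma_s$ in $\Met$ with constant determinant.
\end{corollary}
\begin{proof}
For any $\gamma\in\Met$, an invariant vector field with value $v$ at the base point has divergence
\[
\tr(x\mapsto\Gamma^\gamma_xv)=\tr\Gamma^\gamma_v+\tr(x\mapsto[x,v]_\m)=-\tau(v)=0.
\]
Apply \eqref{f_var} to the metric $\gamma_s$ and $h=\partial_s\gamma_s$. We have $\tr h=0$, so $\langle E(L),h\rangle=0$ by Proposition \ref{prop_all}. The field $\theta_L(h)$ is invariant, so its divergence is zero. Thus $\delta_hL=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

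\begin{proposition}\label{prop_dich}
One of the following holds.
\begin{enumerate}[label=\alph*)]
\item All scalar invariants of $g$ vanish, and $H=\Or(V)$.
\item The Lie algebra $\g$ is semisimple, and the space $(S^2V^*)^H$ is spanned by the restriction of the Killing form to $\h^\perp\simeq V$.
\end{enumerate}
In both cases $(S^2V^*)^H=\CC g$.
\end{proposition}
\begin{proof}
\textit{The non-semisimple case.} Let $\mathfrak a$ be the last nonzero term of the derived series of the radical of $\g$. It is an $H$-stable abelian ideal. An element $A\in\mathfrak a\cap\h$ lies in the centre of $\h$, so it is a semisimple operator on $V$. It also satisfies $(\ad A)^2=0$. Hence $\mathfrak a\cap\h=0$, and we can choose an $H$-stable decomposition $\g=\h\oplus\mathfrak a\oplus\mathfrak p$. We use $\mathfrak a\oplus\mathfrak p\simeq V$ as the complement $\m$ in \eqref{f_curv}. If $\mathfrak p=0$, the model is flat. Otherwise put $a=\dim\mathfrak p>0$ and $b=\dim\mathfrak a>0$.

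Let $\varphi_s$ act by $1$ on $\h$, by $s^a$ on $\mathfrak a$, and by $s^{-b}$ on $\mathfrak p$. The metrics $\gamma_s=g(\varphi_s^{-1}\cdot,\varphi_s^{-1}\cdot)$ lie in $\Met$ and have constant determinant. Their invariants can be computed from the fixed metric $g$ and the bracket $\varphi_s^{-1}[\varphi_sx,\varphi_sy]$. The action of $\h$ does not change, while the remaining components of the bracket,
\[
\mathfrak a\times\mathfrak p\to\mathfrak a,\qquad \mathfrak p\times\mathfrak p\to\mathfrak p,\qquad \mathfrak p\times\mathfrak p\to\h,\qquad \mathfrak p\times\mathfrak p\to\mathfrak a,
\]
are multiplied by $s^{-b}$, $s^{-b}$, $s^{-2b}$, $s^{-2b-a}$ respectively. So the curvature and all its derivatives tend to zero as $s\to+\infty$. By Corollary \ref{cor_const}, all invariants of $g=\gamma_1$ vanish. Then all $\nabla^jR$ are negligible, and $H=\Or(V)$ by Lemma \ref{lem_large}.

\textit{The semisimple case.} Let $K\subset H$ be a maximal compact subgroup. Like any compact group of automorphisms of $\g$, it preserves a compact real form $\g_c$. Its Lie algebra $\kk$ lies in $\g_c$, because all derivations of $\g_c$ are inner. Let $\m_c=\kk^\perp\subset\g_c$, and let $\gamma$ be minus the Killing form on $\m_c$. Then $V\simeq\m_c\otimes\CC$ and $\gamma\in\Met$.

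The normal metric $\gamma$ has sectional curvatures $|[x,y]_\kk|^2+\frac14|[x,y]_{\m_c}|^2$, see \cite[Chapter X]{KoNo}. They do not all vanish, since otherwise $\m_c$ would be an abelian ideal. Hence $\Scal(\gamma)>0$.

Suppose $\m_c=\m_1\oplus\m_2$ is a $K$-stable orthogonal decomposition with $\dim\m_i=n_i>0$. Scale $\gamma$ by $t_i$ on $\m_i$. By the standard formula \cite{WZ86}, the scalar curvature of the new metric is a linear combination of
\[
t_1^{-1},\qquad t_2^{-1},\qquad t_2t_1^{-2},\qquad t_1t_2^{-2}.
\]
On the path $t_1=s^{n_2}$, $t_2=s^{-n_1}$ each of these is a nonzero power of $s$. The scalar curvature is constant on this path by Corollary \ref{cor_const}, so it is zero. This contradicts $\Scal(\gamma)>0$. Thus $K$ acts irreducibly on $\m_c$, and $(S^2V^*)^H=\CC\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
In case b) we have $g=c\gamma$ on $V$. The number $c=\Scal(\gamma)/\Scal(g)$ is real. Let $G\subset\operatorname{Aut}(\g_c)$ be the compact group generated by $K$ and the inner automorphisms. Then $N=G/K$ with the metric $\gamma$ is isotropy irreducible. The invariants of $(N,c\gamma)$ are given by \eqref{f_curv}, so they equal those of $(Y,g)$, and hence those of $(M,g)$.
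\end{proof}

\section{Lorentzian signature}\label{sec_lor}

Now let $g$ be Lorentzian. We call a finite tuple $\mathbf T$ of natural tensors \textit{large} if it contains $R$ and its class $[\mathbf T]$ is large. Identify $V$ with the complexification of a Lorentzian space $V_\RR$, and identify each $T_xM$ with $V_\RR$ by an orthonormal frame. The tuples $\mathbf T(x)$ and $[\mathbf T]$ have the same complete contractions. Therefore
\begin{equation}\label{f_closure}
\text{$\Or(V)[\mathbf T]$ is the closed orbit in the closure of $\Or(V)\mathbf T(x)$.}
\end{equation}
By Proposition \ref{prop_GIT}, this orbit has real points.

\subsection{Real forms of the model}
The Lorentzian and Euclidean real structures on $V$ differ by a single reflection. This leaves very few possibilities for $H$.

\begin{proposition}\label{prop_real}
There is a space $B=B_{k,m}(\kappa)$ with $km=n$ such that, for every real point of $\Or(V)[\mathbf T]$, its curvature component is isometric to the curvature tensor of $B$. Moreover, $\nabla^jR$ is negligible for all $j\geq1$.
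\end{proposition}
\begin{proof}
After conjugating the isomorphism of Proposition \ref{prop_tannaka}, we may assume that the real point is $[\mathbf T]$ itself. By Proposition \ref{prop_GIT} we may also assume that $H$ is the complexification of $K=H\cap\Or(V_c)$. Complex conjugation preserves $H$, and it acts on $V_c$ as the reflection $\sigma$ in the unit vector $w=ie_0$. Hence $\sigma K\sigma=K$. By Proposition \ref{prop_dich}, $K$ acts irreducibly on $V_c$.

\textit{Step 1: $\kk=\operatorname{Lie}K$ is nonzero.} Otherwise we are in case b) of Proposition \ref{prop_dich} with $\h=0$. Then $V=\g$, and $(Y,g)$ is a semisimple group with a bi-invariant metric. All natural tensors at the identity are fixed by the inner automorphisms of $\g$, so these belong to $H$. This is a contradiction.

\textit{Step 2: the structure of $K$.} The space of $\kk$-fixed vectors is $K$-stable and proper, hence zero. So $U=\kk w\neq0$. For $A\in\kk$, the element $\frac12(A-\sigma A\sigma)$ of $\kk$ equals $\pm\,w\wedge Aw$. Thus $\kk$ contains $w\wedge U$, and hence contains the algebra $\so(E_1)$ it generates, where $E_1=\RR w\oplus U$. If $A\in\kk$ commutes with $\sigma$, then $Aw=0$ and $[A,w\wedge y]=w\wedge Ay$, so $A$ preserves $U$. It follows that $E_1$ is $\kk$-stable.

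Any $K$-translate $E$ of $E_1$ is $\kk$-stable too, so $\so(E_1)E\subset E\cap E_1$. Since $\so(E_1)$ acts irreducibly on the real space $E_1$, either $E=E_1$ or $E\perp E_1$. We conclude that
\[
V_c=E_1\oplus\ldots\oplus E_m,\qquad \kk=\so(E_1)\oplus\ldots\oplus\so(E_m),\qquad \dim E_i=k\geq2,
\]
and $K$ permutes the summands transitively. For $u\in K$, the element $\sigma\cdot u\sigma u^{-1}=(\sigma u\sigma)u^{-1}$ lies in $K$. It is a product of reflections in a vector of $E_1$ and a vector of $uE_1$. So $K$ contains all elements of $\Or(E_1)\times\ldots\times\Or(E_m)$ of determinant one.

\textit{Step 3: the curvature.} We claim that $\Gamma=0$ in Lemma \ref{lem_Gamma}. If $m=1$, then $\mathfrak q=0$. If $m\geq2$, then $n\geq4$, and in an adapted orthonormal basis $K$ contains all changes of an even number of signs. In a basis tensor of rank three, some basis vector occurs an odd number of times and some does not occur at all. Changing the signs of these two negates the tensor. So there are no nonzero invariant tensors of rank three, and again $\Gamma=0$.

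Thus $\nabla$ is zero on $\A$, which proves the last assertion. By the Ricci identity, $R(x,y)$ kills all invariant tensors, so it lies in $\h$. By the pair symmetry, $R(E_i,E_j)=0$ for $i\neq j$. The first Bianchi identity then gives $R(E_i,E_i)E_j=0$. Hence $R$ is a sum of curvature tensors on the spaces $E_i$. Each of them is $\so(E_i)$-invariant, so it has constant curvature. By the Einstein equation all these curvatures equal $\kappa=\Lambda/(k-1)$. If $\kappa=0$, then $H=\Or(V)$ and $m=1$.

Finally, each $E_i$ is $\sigma$-stable, so $E_i\otimes\CC$ is the complexification of a subspace of $V_\RR$. This subspace is Lorentzian for $i=1$ and spacelike for $i>1$. The numbers $k,m,\kappa$ depend only on $H$ and $\Lambda$.
\end{proof}

\subsection{The aligned null direction}
Let $\Omega\subset M$ be the open set of points at which some negligible tensor is nonzero.

\begin{proof}[Proof of Theorem \ref{thB}]
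Item 1) follows from Proposition \ref{prop_real}.

\textit{Points outside $\Omega$.} Let $x\notin\Omega$. If an equivariant map $Z$ vanishes at $[\mathbf T]$, then the real and imaginary parts of $Z(\mathbf T)$ are negligible, so $Z(\mathbf T(x))=0$. Thus $\mathbf T(x)$ lies in the closed orbit. By Proposition \ref{prop_real}, $R(x)$ is isometric to the curvature of $B$, and $\nabla^jR(x)=0$ for $j\geq1$. So item 2) holds for any null frame with $\ell,\bar\ell$ in the Lorentzian factor.

The interior of $M\setminus\Omega$ is locally symmetric, hence locally isometric to $B$. A Lorentzian space form is locally Kundt, and its null line fields are parallel if it is two-dimensional. These properties pass to $B$. This gives item 3) on the interior of $M\setminus\Omega$.

\textit{Points of $\Omega$.} Let $x\in\Omega$. Choose a negligible $Z$ with $Z(x)\neq0$, and let $\mathbf T$ be any large tuple containing $Z$. Negligible components vanish on the closed orbit, so $\mathbf T(x)$ does not lie in it. By \eqref{f_closure} and Proposition \ref{prop_GIT}, there is a null frame in which $\mathbf T(x)$ has boost order $\leq0$ and $\mathbf T(x)_0$ lies in the closed orbit. In this frame all negligible members of $\mathbf T$ have negative order.

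The line $\RR\ell$ is determined by $Z(x)$, so it does not change when $\mathbf T$ is enlarged. We obtain a null line field on $\Omega$ for which
\begin{equation}\label{f_align}
\text{natural tensors have order $\leq0$ and negligible tensors have order $\leq-1$.}
\end{equation}
Together with Proposition \ref{prop_real}, this proves item 2).

\textit{Smoothness of the line field.} Having negative order is a closed condition on a pair consisting of a tensor and a null line, and the space of null lines is compact. By uniqueness, our line field is continuous.

Let $b(x)\leq-1$ be the largest boost order at $x$ of a negligible tensor. The function $b$ is integer-valued, lower semicontinuous, and bounded above. So it is locally constant on an open dense subset $\Omega'\subset\Omega$. Fix $x_0\in\Omega'$ and a negligible $Z$ whose order near $x_0$ is exactly $b$.

Write $\so(V_\RR)=\so_{-1}\oplus\so_0\oplus\so_1$ for the grading by boost weight. A nonzero element of $\so_1$ is the raising operator of an $\mathfrak{sl}_2$-triple whose Cartan element is twice the grading operator. Therefore
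\begin{equation}\label{f_inj}
\text{every nonzero $A\in\so_1$ is injective on tensors of negative weight.}
\end{equation}
In a smooth local orthonormal frame, our line near $x_0$ is $\exp(A(x))\RR\ell(x_0)$ for a continuous function $A$ with values in $\so_1$. This function solves the equation $\big(\exp(-A)Z(x)\big)_{b+1}=0$. The derivative of the left-hand side in $A$ at $(x_0,0)$ is $A\mapsto-A\cdot Z(x_0)_b$, which is injective by \eqref{f_inj}. By the implicit function theorem, $A(x)$ is smooth.

\textit{The Kundt property.} Choose a smooth adapted null frame near $x_0$, and let $\omega=\omega_{-1}+\omega_0+\omega_1$ be its connection form. Note that $\nabla_X\ell\in\RR\ell$ if and only if $\omega_1(X)=0$. Since $Z$ has order $b$ on a neighbourhood of $x_0$,
\[
(\nabla_XZ)_{b+1}=\omega_1(X)\cdot Z_b .
\]
By Proposition \ref{prop_nabla} the tensor $\nabla Z$ is negligible, so its order is at most $b$. Contraction with a vector $X\perp\ell$ does not raise the order. Hence $\omega_1(X)\cdot Z_b=0$ for such $X$, and $\omega_1(X)=0$ by \eqref{f_inj}. The metric is Kundt.

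Finally, $\nabla R$ has negative order, so $\omega_1(X)\cdot R_0=(\nabla_XR)_1=0$ for every $X$. A change of $\bar\ell$ changes $R_0$ only by an isometry, so $R_0$ is isometric to the curvature of $B$ in our frame as well. If $k=2$, the stabilizer of $R_0$ in $\so(V_\RR)$ is abelian and contains the grading operator, so it lies in $\so_0$. Thus $\omega_1=0$, and the line field is parallel.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_prime}]
By item 2) of Theorem \ref{thB}, the Weyl tensor $C$ has order $\leq0$, and $C_0$ is isometric to the Weyl tensor of $B$. If $m=1$, then $C_0=0$ and the type is III, N, or O. If $m\geq2$, then $\langle C,C\rangle$ equals the corresponding invariant of a Riemannian product of space forms. That product is Einstein and not of constant curvature, so $\langle C,C\rangle>0$ and the type is II or D. This case requires $n=km$ to be composite. Conversely, it occurs in every composite dimension by Example \ref{ex_B}.
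\end{proof}

\section{Type II in dimension four}\label{sec_four}

We use the following normal form.

\begin{proposition}[Galaev--Leistner \cite{GL}]\label{prop_GL}
A Lorentzian metric with a parallel null line field and $\Ric=\kappa g$, $\kappa\neq0$, can be written locally as
\begin{equation}\label{f_GL}
g=2\,du\,dv+\big(\kappa v^2+f(u,x)\big)du^2+\gamma_{ij}(u,x)dx^idx^j ,
\end{equation}
where $\partial_v$ spans the line field. A metric \eqref{f_GL} is Einstein if and only if
\[
\Ric(\gamma)=\kappa\gamma,\qquad \tr_\gamma\dot\gamma=0,\qquad \dv_\gamma\dot\gamma=0,\qquad \Delta_\gamma f+\tfrac12\gamma^{ij}\ddot\gamma_{ij}=0,
\]
where the dot stands for $\partial_u$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $g$ be universal of type II or D. Then $k=m=2$ and $\kappa\neq0$ in Theorem \ref{thB}. On the interior of $M\setminus\Omega$ the metric is locally \eqref{f_4d} with $f=0$. On $\Omega'$ the aligned line field is parallel, so we have coordinates \eqref{f_GL}. It remains to prove that the function $F=|\dot\gamma|_\gamma^2$ is zero.

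\textit{Step 1: $F\,du^2$ is a natural tensor.} Take $\ell=\partial_v$ and $\bar\ell=\partial_u-\frac12(\kappa v^2+f)\partial_v$. Let $E_1$ be their span, let $E_2=E_1^\perp$, and let $P_1,P_2$ be the orthogonal projections. A direct computation gives
\[
\nabla\ell=\kappa v\,du\otimes\ell,\qquad \nabla_{\partial_i}\bar\ell=\tfrac12\dot\gamma_i{}^j\partial_j,\qquad P_1\nabla_{\partial_i}\partial_j=-\tfrac12\dot\gamma_{ij}\ell .
\]
Hence $R(X,X')\ell=\kappa\,(dv\wedge du)(X,X')\,\ell$, and
\begin{equation}\label{f_dR}
\big\langle(\nabla_{\partial_i}R)(\bar\ell,\partial_j)\ell,\bar\ell\big\rangle=-\tfrac12\kappa\,\dot\gamma_{ij}.
\end{equation}
The tensor $R_0$ is the product curvature tensor for the splitting $E_1\oplus E_2$. By \eqref{f_align}, taking the part of weight zero at a point identifies $\A\otimes\CC$ with the invariants of the complex stabilizer $\Or(2,\CC)\wr S_2$ of $R_0$.

Let $\varepsilon_\alpha\in\so(E_\alpha)\otimes\CC$ have eigenvalues $\pm1$ on $E_\alpha\otimes\CC$. It is unique up to sign. For a tensor $T$ of the same type as $\nabla R$, set
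\[
Q_1(T)(a,a')=\sum_{y,z}\tr\big(\varepsilon_1T_y(P_1a,z)\big)\,\tr\big(\varepsilon_1T_y(P_1a',z)\big),
\]
where $y,z$ run over an orthonormal basis of $E_2$. Define $Q_2$ by interchanging the two complexified planes. The quadratic map $Q_1+Q_2$ is real and invariant under $\Or(2,\CC)\wr S_2$. So it is the weight zero part of a natural tensor $Q$, and the same $Q$ works at all points.

The natural symmetric tensor $S=Q(\nabla R)$ has boost order $\leq-2$, so $S=S(\bar\ell,\bar\ell)\,du^2$. Only the weight zero part of $Q$ contributes to this component. Since $P_2\bar\ell=0$, formula \eqref{f_dR} gives $S=\kappa^2F\,du^2$.

\textit{Step 2: $F=0$.} By Proposition \ref{prop_redef}, the metric $g+tF\,du^2$ is formally Einstein. Its Ricci tensor is polynomial in $t$, so it is Einstein for all $t$. It has the form \eqref{f_GL}, with $f$ replaced by $f+tF$. By Proposition \ref{prop_GL}, $\Delta_\gamma F=0$.

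Fix $u$ and write $\gamma=\rho^2|dz|^2$. Being trace-free and divergence-free, $\dot\gamma$ is the real part of a holomorphic quadratic differential $\phi\,dz^2$. So $F$ is a constant multiple of $|\phi|^2\rho^{-4}$. Suppose $F>0$ on an open set, and put $\psi=\log F$. Then $\Delta_\gamma\psi=-4\Delta_\gamma\log\rho=4\kappa$. The equation $\Delta_\gamma F=0$ now gives $|\nabla\psi|^2=-4\kappa$. By the Bochner formula,
\[
0=\tfrac12\Delta_\gamma|\nabla\psi|^2=|\nabla^2\psi|^2+\kappa|\nabla\psi|^2\geq\tfrac12(\Delta_\gamma\psi)^2-4\kappa^2=4\kappa^2>0.
\]
This contradiction shows that $\dot\gamma=0$. Then $\Delta_\gamma f=0$, and $g$ has the form \eqref{f_4d}.

\textit{Step 3: the converse.} Let $g_f$ be the metric in \eqref{f_4d}, for the moment with an arbitrary function $f(u,x)$. Let $S$ be a natural symmetric $2$-tensor. By Example \ref{ex_B}, $S(g_0)=\lambda g_0$ for a constant $\lambda$. Replacing $S$ by $S-\lambda g$, we may assume that $S(g_0)=0$. The coordinate components of $S(g_f)$ are then polynomials in $v$ and the derivatives of $f$, with coefficients depending on $x$, and each monomial contains $f$.

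The substitution $(u,v)\mapsto(cu,v/c)$ replaces $f$ by $c^2f(cu,x)$. Give $v$ and $\partial_u$ degree one and $f$ degree two. By naturality, $S_{uu}$ is homogeneous of degree two, and all other components have smaller degree. Therefore
\[
S(g_f)=(\mathcal Pf)\,du^2,
\]
where $\mathcal P$ is a linear differential operator in the variables $x$ only. It commutes with the local isometries of $\gamma$, so it is a polynomial in $\Delta_\gamma$. For constant $f$, the metric $g_f$ is again a product of two surfaces of curvature $\kappa$. Hence $\mathcal P1=0$, and the polynomial has no constant term. Thus $S(g_f)=0$ whenever $\Delta_\gamma f=0$. The identity $S=\lambda g$ extends from an open dense set by continuity, and the proof is complete.
\end{proof}

\end{document}
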